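\documentclass{jpconf}

\usepackage{amsmath,amssymb}

\begin{document}

\title{A rigorous bound on the multicritical point of the $\pm J$ Ising model in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $\pm J$ Ising model on the simple cubic lattice, with a
fraction $1-p$ of antiferromagnetic bonds. We prove that it is ferromagnetic
on the Nishimori line for all $1-p\le 0.14$. The multicritical Nishimori point
therefore satisfies $p^*\le 0.86$ and $T^*>1.10$. The best explicit rigorous
bound known to us was $1-p^*\ge 0.037$, while Monte Carlo simulations give
$1-p^*\approx 0.232$. The proof bounds the magnetization in terms of the
overlap of two random paths, and constructs paths whose overlap can be
estimated analytically at all length scales. It is not computer assisted.
\end{abstract}

\section{Introduction}

The $\pm J$ Ising model \cite{EA-75} is the simplest setting in which to ask
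how much frustration a ferromagnet can tolerate. Its Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y ,\qquad \sigma_x=\pm1 .
\end{equation}
The nearest-neighbor couplings are independent, equal to $+1$ with probability
$p>1/2$ and to $-1$ otherwise. A special role is played by the Nishimori line
($N$ line) \cite{Nishimori-81},
\begin{equation}
\tanh\beta=2p-1,\qquad \beta=1/T .
\end{equation}
The point $(T^*,p^*)$ at which this line leaves the ferromagnetic phase is
identified with the multicritical Nishimori point (MNP) \cite{LH-88}, and we
take this as its definition. More precisely, let
$\langle\cdot\rangle_\Lambda$ be the thermal average in a finite region
$\Lambda\ni0$, with all spins outside $\Lambda$ fixed to $+1$, and let
$[\,\cdot\,]$ be the disorder average. On the $N$ line we set
\begin{equation}
M(p)=\inf_\Lambda\,[\langle\sigma_0\rangle_\Lambda],\qquad
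p^*=\inf\{p:\ M(p)>0\}.
\end{equation}

From finite-size scaling of Monte Carlo data, Hasenbusch, Parisen Toldin,
Pelissetto and Vicari \cite{HPPV-08,HPPV-07} obtained $p^*=0.76820(4)$ and
$T^*=1.6692(3)$ in three dimensions. On the paramagnetic side, rigorous results
come fairly close to this value. The information-percolation inequality
\cite{AB-20,PW-20} implies $M=0$ when $(2p-1)^2$ is below the bond-percolation
threshold. That threshold is at least $1/\mu$, where $\mu\le4.7387$ is the
connective constant \cite{PT-00}, and hence $p^*>0.729$.

Much less is known on the ferromagnetic side, where the disorder destroys
reflection positivity. Order for small $1-p$ follows from a Peierls argument
\cite{HM-82}. The best explicit value of which we are aware comes from counting
self-avoiding polygons on the square lattice, which works for $1-p<0.037$
\cite{DKLP-02}. It carries over to three dimensions because, on the $N$ line,
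adding bonds does not decrease averaged correlations \cite{Kitatani-09}. Recent
general theorems on topological codes apply directly in three dimensions, but
give values of $1-p$ below $10^{-3}$ \cite{KM-26}. A different approach is due
to Abbe, Massouli\'e, Montanari, Sly and Srivastava \cite{AMMSS-18} and was
developed by Garban and Spencer \cite{GS-22}. They average products of
couplings over the unpredictable paths of Benjamini, Pemantle and Peres
\cite{BPP-98}, and obtain order for sufficiently weak disorder, without an
explicit threshold.

Here we show that the path approach reaches strong disorder. We prove that, on
the simple cubic lattice,
\begin{equation}
M(p)\ \ge\ 1-1.07\,u\ >\ 0\quad\text{for all } p\ge0.86,
\qquad u\equiv\frac{1}{(2p-1)^2}-1 .
\label{main}
\end{equation}
The reduction to paths in Sec.~\ref{s.gauge} is that of \cite{AMMSS-18,GS-22}.
The use of a random bias renewed on a hierarchy of scales comes from
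\cite{BPP-98} and from H\"aggstr\"om and Mossel \cite{HM-98}. The new
ingredients are paths that occasionally reverse their horizontal direction, a
renewal inequality that allows two paths to cross the same bonds in opposite
orders, and explicit estimates of their overlap.

\section{Random paths}

From now on $0<u\le0.9291$, which covers $0.86\le p<1$. The case $p=1$ is
trivial. The symbols $P$ and $E$ refer to the random paths, which are
independent of the couplings.

\subsection{Magnetization and overlap}
\label{s.gauge}

Consider the gauge transformations $J_{xy}\to\epsilon_xJ_{xy}\epsilon_y$, with
$\epsilon_x=\pm1$ in $\Lambda$ and $\epsilon_x=1$ outside. Let $F(J)$ transform
as $F\to\epsilon_0F$. On the $N$ line the weight of a sample is
$C\exp(\beta\sum J_{xy})$. Averaging over $\epsilon$ gives Nishimori's identity
\cite{Nishimori-81},
\begin{equation}
[F]=C\,2^{-|\Lambda|}\sum_JZ_\Lambda(J)\,\langle\sigma_0\rangle_\Lambda\,F(J)
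=[F\langle\sigma_0\rangle_\Lambda],
\end{equation}
where $Z_\Lambda$ is the partition function. In particular
$[\langle\sigma_0\rangle_\Lambda]=[\langle\sigma_0\rangle_\Lambda^2]$, and the
Schwarz inequality yields $[\langle\sigma_0\rangle_\Lambda]\ge[F]^2/[F^2]$.

Let $\gamma$ be a random self-avoiding path from the origin, stopped when it
leaves $\Lambda$, and choose $F=E\prod_{e\in\gamma}J_e/(2p-1)$. Then $[F]=1$.
In $[F^2]$, each bond common to two independent copies $\gamma$, $\gamma'$
contributes a factor $1+u$, and every other bond a factor 1. Hence
\begin{equation}
[\langle\sigma_0\rangle_\Lambda]\ \ge\ 1\big/E(1+u)^{|\gamma\cap\gamma'|},
\label{second}
\end{equation}
where $|\gamma\cap\gamma'|$ counts common bonds.

\subsection{Definition of the paths}

We fix the parameters
\begin{equation}
\phi=\frac1{100},\qquad w=\frac1{50},\qquad L=10^8,\qquad L_j=2^jL,\qquad
w_j=\frac w5\Big(\frac45\Big)^j\quad(j\ge0),
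\end{equation}
so that $\sum_jw_j=w$.

A {\em sign sequence} is a concatenation of words, numbered $i=0,1,\ldots$,
each either short, $(+,-)$, or long, $(+,+,-)$. It is generated as follows. For
each $j$, cut the indices $i$ into consecutive blocks of length $L_j$, and
attach to each block an independent variable $U$, uniform in $[0,1]$.
Independently, give each word the level $j$ with probability $w_j$, and no
level with probability $1-w$. A word without a level is short. A word of level
$j$ is long with probability equal to the $U$ of the block of length $L_j$ that
contains it.

The sequence is read with a pointer. Its {\em history} consists of the letters
up to the pointer and of the $U$'s of all blocks that begin no later than the
current word. Given the history, the remaining $U$'s are independent and
uniform, and the next letter repeats the current one with probability at most
$w$.

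The path uses two independent sign sequences, whose current letters are
$s=(s_1,s_2)$. At each step it moves by $s_1\hat e_1$, $s_2\hat e_2$ or
$\hat e_3$, with probability $1/3$ each. After each vertical step, pointer 1
advances by one letter with probability $\phi$, pointer 2 does so with
probability $\phi$, and with probability $1-2\phi$ neither moves. An advance
that changes $s_i$ is called a {\em reversal} of coordinate $i$. Given the
past, the probabilities that a vertical step brings no reversal of a given
coordinate, or no reversal at all, are at most
\begin{equation}
\zeta=1-\phi(1-w)=0.9902,\qquad \vartheta=1-2\phi(1-w)=0.9804,
\end{equation}
respectively.

{\em Layer} $n\ge0$ consists of the horizontal bonds at height $n$ and the
vertical bonds directly above them. The signs are constant within a layer, so
the path is self-avoiding. We write $D_n=(X,Y)$ for the horizontal position at
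which it leaves layer $n$. A path that visits a site $v$ at height $n$ moves up
from there with probability $1/3$. Thus, given the entry point and the signs,
\begin{equation}
P(\gamma\text{ visits }v)=3P(D_n=v).
\label{visit}
\end{equation}
The pair of initial histories is arbitrary, and all estimates below are uniform
in it.

\subsection{Renewal inequality}
\label{s.renewal}

We decompose the overlap at the first common bond, in the spirit of
\cite{Kh-59,CD-83}. Truncate the paths after $H$ layers. Let $K$ be the
supremum, over initial histories, of $E(1+u)^{|\gamma\cap\gamma'|}$ for two
independent paths with the same starting point and the same histories. Both
paths make more than $j$ steps in a layer with probability $(4/9)^j$,
independently for different layers. Since $4(1+u)/9<1$, $K$ is finite. We have
\begin{equation}
E(1+u)^{|\gamma\cap\gamma'|}=\sum_Au^{|A|}P(A\subset\gamma)P(A\subset\gamma'),
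\label{expand}
\end{equation}
where $A$ runs over finite sets of bonds. By the Schwarz inequality, $K$ also
bounds this sum for different histories and for different starting points at
the same height.

Consider the terms of (\ref{expand}) in which the lowest layer met by $A$ is
$n$. Condition on both paths and their histories up to the entry into that
layer, and call $s$, $s'$ their signs there.

If $s=s'$, common bonds are crossed in the same order. After the first bond of
$A$, the paths restart from a common site, so the sum over the rest of $A$ is
at most $K$. By (\ref{visit}), each of the three bonds leaving $v$ is used by
$\gamma$ with probability $P(D_n=v)$. These terms therefore contribute at most
$3uK\,P(D_n=D_n')$.

If $s\ne s'$, let $B$ be the part of $A$ in layer $n$. The sum over the higher
layers is at most $K$. Let $v$ and $v'$ be the sites at which $\gamma$ and
$\gamma'$ would enter their first bond of $B$. Then
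$P(B\subset\gamma)=3P(D_n=v)\pi_B$, where $\pi_B$ is the probability that a
path started at $v$ contains $B$. The same holds for $\gamma'$, with $v'$ and
$\pi_B'$.

In both cases the contribution is at most $3uK\,E\rho_{ss'}(D_n-D'_n)$, where
\begin{equation}
\rho_{ss}(d)=\delta_{d,0},\qquad
\rho_{ss'}(d)=\frac3u\sum_{B:\ v-v'=d}u^{|B|}\pi_B\pi'_B\quad(s\ne s').
\label{kernel}
\end{equation}
The sum is over nonempty sets $B$ up to horizontal translations. We now compute
$\sum_d\rho_{ss'}(d)$. A single bond has weight $u\,\pi_B\pi'_B=u/9$.

Suppose first that only $s_1$ and $s_1'$ differ; the case of $s_2$ is
symmetric. Two common sites at height $n$ must lie in the same row or column,
so all of them lie on one line. Each further bond along that line multiplies
the total weight by $u\sum_{j\ge1}9^{-j}=u/8$. Bonds along $\hat e_1$ are
crossed in opposite directions, after which the paths cannot leave the layer at
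the same site. Bonds along $\hat e_2$ may be followed by a common vertical
bond, which gives another factor $u/8$. Including the set made of a vertical
bond alone, we find
\begin{equation}
\sum_d\rho_{ss'}(d)=\frac13\Big(\frac{1}{1-u/8}+\frac{1+u/8}{1-u/8}+1\Big)
=\frac1{1-u/8}\equiv\lambda_1<1.1315 .
\end{equation}
If both signs differ, $B$ is either a vertical bond alone or a chain of
horizontal bonds crossed in opposite orders. Each further bond of the chain
gives a factor $\frac{2u}9\sum_{j\ge0}\binom{2j}{j}9^{-j}=2u/(3\sqrt5)$, so
\begin{equation}
\sum_d\rho_{ss'}(d)=\frac13\Big(\frac{2}{1-2u/(3\sqrt5)}+1\Big)
\equiv\lambda_2<1.2555 .
\end{equation}
This description also shows that $\rho_{ss'}(d)=\rho_{s's}(-d)$ and that, on
the support of $\rho_{ss'}$,
\begin{equation}
d_i=0\ \text{ if }s_i=s_i',\qquad s_i'd_i\ge0\ \text{ in all cases}.
\label{support}
\end{equation}

Summing over $n$, we obtain
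\begin{equation}
K\le1+uSK,\qquad S\equiv\sup\ 3\sum_{n\ge0}E\rho_{ss'}(D_n-D'_n).
\label{renewal}
\end{equation}
Here the two paths start at the origin with the same histories, the supremum is
over these histories, and $s$, $s'$ are the signs in layer $n$.

\subsection{Distribution of the horizontal displacement}

Let the three kinds of steps occur at the times of three independent Poisson
processes of unit rate. Each horizontal coordinate then resembles a telegraph
process \cite{Kac-74}. The time $t$ at which the path leaves layer $n$ has the
gamma density $t^ne^{-t}/n!$, of shape $n+1$. Multiplying this density by $1/t$
or $1/t^2$ lowers the shape by one or two, and produces a factor $1/n$ or
$1/(n(n-1))$, respectively.

Let $k$ and $l$ be the numbers of advances of the two pointers before layer
$n$. They are independent of $t$ and of the sign sequences, with
$Ek=El=\phi n$ and $E(kl)=\phi^2n(n-1)$. Given $t$, $k$ and $l$, the times of
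the advances are independent and uniform in $[0,t]$. Hence $(X,s_1)$ and
$(Y,s_2)$ are conditionally independent, also when the letters are given.

Suppose that coordinate 1 has had $r\ge1$ reversals, and that the $k+1$ letters
used comprise $a$ pluses and $b$ minuses. The fraction $y$ of time spent with
$s_1=+$ has the beta density
\begin{equation}
f(y)=k\binom{k-1}{b-1}y^{a-1}(1-y)^{b-1}\le k .
\label{beta}
\end{equation}
Thus $P(X=x)=\int_0^1f(y)R_x(y)\,dy$. Here $R_x(y)$ is the probability that
$\Pi_t$ independent steps $\pm1$, each positive with probability $y$, add up to
$x$, and $\Pi_t$ is a Poisson variable of mean $t$. For uniform $y$, the number
of positive steps among $N$ is uniform on $\{0,\ldots,N\}$. With
${\cal O}=\{1,3,5,\ldots\}$, this gives
\begin{equation}
\int_0^1R_x\,dy=\sum_{N=|x|,|x|+2,\ldots}\frac{e^{-t}t^N}{(N+1)!}
=\frac1tP(\Pi_t-|x|\in{\cal O})\le\frac1{2t},
\label{Rint}
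\end{equation}
because $e^{-t}\sinh t$ and $e^{-t}(\cosh t-1)$ are at most $1/2$. Therefore
\begin{equation}
P(X=x)\le\frac ktP(\Pi_t-|x|\in{\cal O}),\qquad
P(X=x)\le\frac{\|f\|_\infty}{2t},\qquad
\sum_xP(X=x)^2\le\frac{\|f\|_2^2}{2t}.
\label{three}
\end{equation}
The last bound follows from the Schwarz inequality and $\sum_xR_x=1$. We need
three further estimates, used at short, intermediate and long distances.

\medskip\noindent{\em (i) A parity bound.}
Let $t$, $t'$ be independent gamma variables with the same rate and integer
shapes $1\le\alpha\le\alpha'$. Then, for every integer $d\ge0$,
\begin{equation}
P(\Pi_t-\Pi'_{t'}-d\in{\cal O})\le1/4 .
\label{parity}
\end{equation}
Indeed, $\Pi_t$ and $\Pi'_{t'}$ are sums of $\alpha$ and $\alpha'$ independent,
identically distributed geometric variables. So $\Pi_t-\Pi'_{t'}=\Delta-G$,
where $G\ge0$ is independent of $\Delta$, and $\Delta$ is the difference of two
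independent copies of $\Pi_t$. The law of $\Delta$ is symmetric and
log-concave, hence nonincreasing on the nonnegative integers. The probability
in (\ref{parity}) is thus at most
$P(\Delta\in{\cal O})=\frac12P(\Delta\text{ odd})$. Finally, two independent
copies have different parities with probability at most $1/2$.

\medskip\noindent{\em (ii) Norms of the beta density.}
We claim that
\begin{equation}
\|f\|_\infty^2\le\frac{2k^2}{r},\qquad
\|f\|_2^4\le\frac{k^2}{r^2}\,\frac{r+3.6}{\pi}.
\label{norms}
\end{equation}
Remove one of the $k+1$ time intervals. Its relative length $z$ has density
$k(1-z)^{k-1}$ and is independent of the proportions of the others. Given $z$,
the variable $y$ is a translate of $(1-z)y'$, where $y'$ is the corresponding
fraction for the remaining intervals. By convexity, $\|f\|_\infty$ and
$\|f\|_2^2$ are at most $E(1-z)^{-1}=k/(k-1)$ times their values for $y'$. This
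step can be iterated.

Let $c_j=4^{-j}\binom{2j}j$, and recall Wallis' inequalities
$\pi(j+\frac14)\le c_j^{-2}\le\pi(j+\frac12)$. For the first bound, remove
intervals until $j+1=\lfloor(r+1)/2\rfloor$ of each sign remain. The resulting
density has maximum $(2j+1)c_j$, so $\|f\|_\infty\le kc_j$. Moreover
$c_j^2\le1/(j+1)\le2/r$.

For the second bound, remove the intervals of repeated letters. This costs a
factor $k/r$ in $\|f\|_2^2$ and leaves the case $k=r$, $|a-b|\le1$, in which
\begin{equation}
\|f\|_2^2=\frac{r^2c_{a-1}c_{b-1}}{(2r-1)c_{r-1}} .
\end{equation}
For $r=1,2$ this equals $1$ and $4/3$, and (\ref{norms}) holds. For $r\ge3$,
Wallis' inequalities give
$\pi\|f\|_2^4\le r^4/\{(r^2-\frac14)(r-\frac32)\}\le r+3.6$. This proves
(\ref{norms}).

To average (\ref{norms}), let $e=k-r$ be the number of repetitions. Only runs
of pluses contain a repetition, and each contains at most one, so $e\le r$ when
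$r\ge1$. Hence $k^2/r\le k+2e$ and $k^2/r^2\le1+6e/k$. Since $E(e\,|\,k)\le wk$,
\begin{equation}
E(k^2/r;\,r\ge1)\le1.04\,\phi n,\qquad E(k^2/r^2;\,r\ge1)\le1.12 .
\label{averages}
\end{equation}

\medskip\noindent{\em (iii) Spreading at long distances.}
Now condition on $t$ and $k\ge7L$, but not on the letters. We claim that
\begin{equation}
\sum_{\epsilon=\pm}\max_xP(X=x,\,s_1=\epsilon)
\le\frac{5250}t\Big(\frac k{7L}\Big)^{1/3}.
\label{far}
\end{equation}
Choose $j$ with $7L_j\le k<14L_j$. Number the letters used from $0$ to $k$, and
let $\ell_b$ be the position of the $b$th minus. Any three consecutive letters
include a minus, so every possible value of $b$ satisfies
$b-1\ge(k-4)/3\ge2L_j$. For such a fixed $b$, the $b-1$ words after the initial
one contain a whole block of length $L_j$, whose $U$ is not part of the initial
history.

The number $N$ of words of level $j$ in this block is binomial with parameters
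$L_j$ and $w_j$. Given all levels and all other words, the number of long words
among these $N$ is uniform on $\{0,\ldots,N\}$. Hence $\ell_b$ takes any given
value with probability at most $E(N+1)^{-1}\le1/(w_jL_j)$.

If there are exactly $b$ minuses, then $\ell_b=k$ when $s_1=-$, and
$\ell_b\in\{k-1,k-2\}$ when $s_1=+$. The densities (\ref{beta}) with
$b=1,\ldots,k$ add up to $k$. By (\ref{Rint}), the left side of (\ref{far}) is
therefore at most $3k/(2t\,w_jL_j)\le21/(t\,w_j)$. Finally,
$1/w_j=250\,(5/4)^j\le250\cdot2^{j/3}\le250\,(k/7L)^{1/3}$.

\section{Results}

We call a coordinate {\em broken} in layer $n$ if at least one of the two paths
has reversed it by then. We split the sum in (\ref{renewal}) as $S_0+S_1+S_2$,
according to the number of broken coordinates. Primes refer to $\gamma'$.

\subsection{No broken coordinate}

This case has probability at most $\vartheta^{2n}$. The displacements in the
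successive layers are then independent, with characteristic function
$(3-e^{iq_1}-e^{iq_2})^{-1}$ up to reflections. Parseval's identity and a
geometric sum give
\begin{align}
S_0&\le3\int_{[-\pi,\pi]^2}\frac{d^2q}{(2\pi)^2}\,
\frac1{|3-e^{iq_1}-e^{iq_2}|^2-\vartheta^2}\nonumber\\
&=\frac6\pi\int_0^{\pi/2}
\frac{d\chi}{\sqrt{(A_-^2-4\cos^2\chi)(A_+^2-4\cos^2\chi)}}
=\frac{3}{{\rm agm}\big(A_-\sqrt{A_+^2-4},\ A_+\sqrt{A_-^2-4}\,\big)},
\end{align}
where $A_\pm=3\pm\vartheta$. We have set $q_{1,2}=\psi\pm\chi$ and integrated
over $\psi$. In the variable $\tan\chi$, what remains is Gauss' integral for
the arithmetic-geometric mean. Its arguments exceed $6.95035$ and $1.11723$.
The successive geometric means, which increase to the limit, are
$2.7866\ldots$, $3.3527\ldots$ and $3.3813\ldots$. Hence
\begin{equation}
S_0<0.8873 .
\label{S0}
\end{equation}

\subsection{One broken coordinate}
\label{s.one}

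Suppose that coordinate 1 is broken. Condition on $t$, $t'$, on the numbers of
advances and on the letters. This fixes $s$ and $s'$. For $d$ in the support of
$\rho_{ss'}$, we bound $P(X-X'=d_1)$ in three cases.
\begin{itemize}
\item[(a)] Only $\gamma$ has reversed coordinate 1. Then $X'=s_1'\Pi'_{t'}$,
and (\ref{support}) gives $|X'+d_1|=\Pi'_{t'}+|d_1|$. By (\ref{three}), the
probability is at most $(k/t)\,P(\Pi_t-\Pi'_{t'}-|d_1|\in{\cal O})$.
\item[(b)] Only $\gamma'$ has reversed it. By exchange symmetry, this case
contributes to $S_1$, and also to $S_2$, exactly as much as case (a).
\item[(c)] Both have reversed it. The probability is at most $k/(2t)$.
\end{itemize}

Now let coordinate 2 be unbroken. Then $d_2=0$, and the other factor is the
probability that two Poisson variables of means $t$ and $t'$ coincide. We
average over $t$ and $t'$. The factor $1/t$ gives $1/n$ and changes the shapes
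to $n$ and $n+1$. With these shapes, the coincidence has probability
\begin{equation}
g_n=\int_{-\pi}^\pi\frac{dq}{2\pi}\,\frac{2-\cos q}{(5-4\cos q)^{n+1}} .
\end{equation}
Given that the common value is $j$, the variables $t$ and $t'$ are independent
gamma variables of rate 2 and shapes $n+j$ and $n+j+1$. So (\ref{parity})
applies. Case (a) yields at most $kg_n/(4n)$, and case (c) at most $kg_n/(2n)$.

Counting (a) twice, the three cases together contribute to $E\rho_{ss'}$ at
most
\begin{equation}
\lambda_1\frac{g_n}{2n}\,E(k;\ \text{coordinate 2 unbroken})
\le\frac{\lambda_1\phi}2\,\zeta^{2n-1}g_n .
\end{equation}
In the last step we have written $k$ as a sum of $n$ indicators, and required
that none of the other $2n-1$ vertical steps reverses coordinate 2. Adding the
equal bound with the coordinates exchanged, we obtain
\begin{equation}
S_1\le3\lambda_1\phi\sum_{n\ge1}\zeta^{2n-1}g_n
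=\frac{3\lambda_1\phi}{4\zeta}
\bigg(\frac{3+\zeta^2}{\sqrt{(1-\zeta^2)(9-\zeta^2)}}-1\bigg)<0.0777 .
\label{S1}
\end{equation}

\subsection{Two broken coordinates}

Write $S_2=3\lambda_2\sum_{n\ge1}Q_n$, where $\lambda_2Q_n$ is the expectation
of $\rho_{ss'}(D_n-D_n')$ on the event that both coordinates are broken. Let
$n_1=8L/\phi=8\times10^{10}$. We distinguish three ranges of $n$.

\medskip\noindent{\em Short distances, $n\le200$.}
For coordinate 1 we use cases (a)--(c) of Sec.~\ref{s.one}. For coordinate 2,
(\ref{three}) gives
\begin{equation}
P(Y-Y'=d_2)\le\frac l{2t}+\frac{l'\,I}{2t'},
\end{equation}
where $I$ is the indicator that $\gamma$ has not reversed coordinate 2. After
multiplication by $k/t$, the two terms change the shapes of $(t,t')$ to
$(n-1,n+1)$ and $(n,n)$. Thus (\ref{parity}) applies to both. Cases (a) and (c)
yield at most $\Omega/4$ and $\Omega/2$, where
\begin{equation}
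\Omega=\frac{kl}{2n(n-1)}+\frac{k\,l'I}{2n^2}.
\end{equation}
The first term is absent for $n=1$, since then $kl=0$. Counting (a) twice and
using $E(kI)\le\phi n\zeta^{n-1}$, we get
$Q_n\le\frac12E\Omega\le\frac14\phi^2(1+\zeta^{n-1})$. Therefore
\begin{equation}
\sum_{n\le200}Q_n\le\frac{\phi^2}4\Big(200+\frac1{1-\zeta}\Big)<0.00756 .
\label{Qa}
\end{equation}

\medskip\noindent{\em Intermediate distances, $200<n\le n_1$.}
Set $h_1=\|f\|_\infty/2$ in case (a), $h_1=\|f'\|_\infty/2$ in case (b),
$h_1=\|f\|_2\|f'\|_2/2$ in case (c), and $h_1=0$ if coordinate 1 is unbroken.
Here $f'$ is the beta density of $\gamma'$. By (\ref{three}), $P(X-X'=d_1)$ is
at most $h_1/t$, $h_1/t'$ and $h_1/\sqrt{tt'}$ in the three cases. Define $h_2$
in the same way for coordinate 2. H\"older's inequality in $t$ and $t'$ gives
\begin{equation}
Q_n\le\frac{E(h_1h_2)}{n(n-1)}\le\frac{\max_iEh_i^2}{n(n-1)} .
\end{equation}
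The two paths are independent, and each avoids reversing a given coordinate
with probability at most $\zeta^n$. From (\ref{norms}) and (\ref{averages}),
\begin{equation}
Eh_i^2\le\frac{\zeta^n}2E(\|f\|_\infty^2;\,r\ge1)+\frac14E(\|f\|_2^4;\,r\ge1)
\le1.04\,\phi n\,\zeta^n+\frac{1.04\,\phi n+4.032}{4\pi}.
\end{equation}
It follows that
\begin{align}
\sum_{200<n\le n_1}Q_n
&\le\frac{1.04\,\phi\,\zeta^{201}}{200(1-\zeta)}
+\frac{1.04\,\phi}{4\pi}\ln\frac{n_1}{199}+\frac{4.032}{800\pi}\nonumber\\
&<0.00074+0.01640+0.00161 .
\label{Qb}
\end{align}

\medskip\noindent{\em Long distances, $n>n_1$.}
Condition on the whole of $\gamma'$ and on $t$, $k$, $l$. The expectation of
$\rho_{ss'}(D_n-D_n')$ is then at most $\lambda_2\sum_s\max_vP(D_n=v,\,s)$, and
this sum factorizes over the two coordinates. If $k,l\ge7L$, we apply
(\ref{far}) to each factor and use $E(kl)^{1/3}\le(\phi n)^{2/3}$. Otherwise we
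use $\rho_{ss'}\le\lambda_2$. Since $7L\le\frac78\phi n$, Chernoff's bound shows
that this exceptional case has probability at most $2e^{-\phi n/128}$. Thus
\begin{equation}
Q_n\le\frac{5250^2}{n(n-1)}\Big(\frac{\phi n}{7L}\Big)^{2/3}+2e^{-\phi n/128},
\end{equation}
and
\begin{equation}
\sum_{n>n_1}Q_n\le
\frac{3\cdot5250^2}{(7\times10^{10})^{2/3}(n_1-1)^{1/3}}+10^{-6}<0.00114 .
\label{Qc}
\end{equation}

Adding (\ref{Qa}), (\ref{Qb}) and (\ref{Qc}), we find
\begin{equation}
S_2<3\times1.2555\times0.02745<0.1034 .
\label{S2}
\end{equation}

\subsection{Multicritical Nishimori point}

Equations (\ref{S0}), (\ref{S1}) and (\ref{S2}) give $S\le1.0684<1.07$. Since
$K$ is finite and $1.07\,u<0.995$, the renewal inequality (\ref{renewal})
implies $K\le1/(1-1.07\,u)$ for every $H$. For any finite $\Lambda$, the paths
leave $\Lambda$ within $H$ layers if $H$ is large enough, and stopping them can
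only reduce their overlap. Inequality (\ref{second}) now proves (\ref{main}).
Together with the known bound on the paramagnetic side, this confines the
three-dimensional MNP to
\begin{equation}
0.729<p^*\le0.86,\qquad 1.10<T^*<2.02 .
\end{equation}

By translation invariance, the bound (\ref{main}) holds at every site of every
$\Lambda$. As $\ln Z_\Lambda$ is convex in a uniform magnetic field, it also
bounds the thermodynamic spontaneous magnetization, which does not depend on
the boundary conditions.

The disorder enters only through $u$. Consider any distribution of independent
couplings that obeys the Nishimori condition $P(-J)=e^{-2\beta J}P(J)$, for
instance a Gaussian or a diluted $\pm J$ distribution. Then
$\tau\equiv[\tanh\beta J]=[\tanh^2\beta J]$. With the bond weights
$\tanh(\beta J_e)/\tau$, Sec.~\ref{s.gauge} applies unchanged, with
$u=1/\tau-1$. Every such model on the simple cubic lattice is therefore
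ferromagnetic when $\tau\ge0.5184$.

Our result extends the range of $1-p$ in which order is proved from about
$16\%$ to about $60\%$ of the range found numerically in
\cite{HPPV-08,HPPV-07}. It does not approach the precision of the Monte Carlo
estimate, and it gives no information on the critical exponents or on the
two-dimensional model.

\section*{References}

\begin{thebibliography}{99}

\bibitem{EA-75}
Edwards S F, Anderson P W 1975 {\it J.~Phys.~F: Met.~Phys.} {\bf 5} 965

\bibitem{Nishimori-81}
Nishimori H 1981 {\it Prog.~Theor.~Phys.} {\bf 66} 1169

\bibitem{LH-88}
Le Doussal P, Harris A B 1988 {\it Phys.~Rev.~Lett.} {\bf 61} 625

\bibitem{HPPV-08}
Hasenbusch M, Parisen Toldin F, Pelissetto A, Vicari E 2008
Critical and multicritical behavior of the $\pm J$ Ising model in two and three
dimensions {\it Preprint} arXiv:0810.0685

\bibitem{HPPV-07}
Hasenbusch M, Parisen Toldin F, Pelissetto A, Vicari E 2007
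{\it Phys.~Rev.} B {\bf 76} 184202

\bibitem{AB-20}
Abbe E, Boix E 2018 An information-percolation bound for spin synchronization
on general graphs {\it Preprint} arXiv:1806.03227

\bibitem{PW-20}
Polyanskiy Y, Wu Y 2018 Application of information-percolation method to
reconstruction problems on graphs {\it Preprint} arXiv:1806.04195

\bibitem{PT-00}
P\"onitz A, Tittmann P 2000 {\it Electron.~J.~Combin.} {\bf 7} R21

\bibitem{HM-82}
Horiguchi T, Morita T 1982 {\it J.~Phys.~A: Math.~Gen.} {\bf 15} L75

\bibitem{DKLP-02}
Dennis E, Kitaev A, Landahl A, Preskill J 2002
{\it J.~Math.~Phys.} {\bf 43} 4452

\bibitem{Kitatani-09}
Kitatani H 2009 {\it J.~Phys.~Soc.~Japan} {\bf 78} 044714

\bibitem{KM-26}
Kim S W P, McGinley M 2026 Mixed-state topological order and error-correction
thresholds in non-Abelian codes: rigorous results
{\it Preprint} arXiv:2607.21706

\bibitem{AMMSS-18}
Abbe E, Massouli\'e L, Montanari A, Sly A, Srivastava N 2017
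Group synchronization on grids {\it Preprint} arXiv:1706.08561

\bibitem{GS-22}
Garban C, Spencer T 2021 Continuous symmetry breaking along the Nishimori line
{\it Preprint} arXiv:2109.01617

\bibitem{BPP-98}
Benjamini I, Pemantle R, Peres Y 1998 {\it Ann.~Probab.} {\bf 26} 1198

\bibitem{HM-98}
H\"aggstr\"om O, Mossel E 1998 {\it Ann.~Probab.} {\bf 26} 1212

\bibitem{Kh-59}
Khas'minskii R Z 1959 {\it Theory Probab.~Appl.} {\bf 4} 309

\bibitem{CD-83}
Cox J T, Durrett R 1983 {\it Math.~Proc.~Camb.~Phil.~Soc.} {\bf 93} 151

\bibitem{Kac-74}
Kac M 1974 {\it Rocky Mountain J.~Math.} {\bf 4} 497

\end{thebibliography}
\end{document}
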